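\documentclass[12pt]{article}
\usepackage{amsmath, latexsym}
\title{A Short Proof of the Canfield--Wilf Formula\\ for Runs Up and Down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exact and asymptotic formula of Canfield
and Wilf for the number of permutations of $[n]$ with $s$ runs. The
coefficients in the formula are generated by a product of three
binomials, and one logarithmic differentiation verifies this.
\end{abstract}

\section{Introduction}
Write a permutation of $[n]$, $n\ge 2$, as a list of its values. Its
\textit{runs} are the maximal blocks of adjacent entries that either
increase or decrease. Thus
\[(36821574)\]
has the four runs 368, 821, 157 and 74. Let $P(n,s)$ count the
permutations of $[n]$ with $s$ runs. The table of these numbers begins
\[
\begin{array}{c|rrrrr}
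 n\backslash s & 1 & 2 & 3 & 4 & 5\\ \hline
 2 & 2\\
 3 & 2 & 4\\
 4 & 2 & 12 & 10\\
 5 & 2 & 28 & 58 & 32\\
 6 & 2 & 60 & 236 & 300 & 122
\end{array}
\]
Canfield and Wilf \cite{cw} showed that, for $n\ge 2$ and $s\ge 1$,
\begin{equation}\label{eq:main}
P(n,s)=\sum_{i=0}^{s-1}\psi_i(n,s)(s-i)^n,\qquad
\psi_0=\frac{1}{2^{s-2}},\quad \psi_1=-\frac{1}{2^{s-4}},
\end{equation}
where $\psi_i(n,s)$ is a polynomial in $n$ of degree
$\lfloor i/2\rfloor$. Their proof has two independent parts. An
induction on rational generating functions gives the shape of the
formula, and an injection into $s$-tuples of sets, with a study of its
image, gives the leading coefficient. One can also reach
(\ref{eq:main}) from the work of David and Barton \cite{db} or of
Stanley \cite{st}, by first finding a generating function that involves
a square root and then extracting its coefficients. Those routes are
compared with ours in section \ref{sec:surv}.

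We will instead write down all of the coefficients at the outset:
\begin{equation}\label{eq:prod}
\sum_{i\ge 0}\psi_i(n,s)y^i
 =2^{2-s}(1-y)^4(1-y^2)^{n-2}(1+y^2)^{s-n}.
\end{equation}
Since $n$ and $s$ occur only in the exponents, checking this against the
basic recurrence for $P(n,s)$ comes down to the identity
$(1+y^2)^2-4y^2=(1-y^2)^2$. The leading coefficient, the degrees and the
asymptotics can then be read from the product.

\section{Outline of this paper}
In section \ref{sec:psi} we prove that the coefficients defined by
(\ref{eq:prod}) do yield $P(n,s)$. In section \ref{sec:pform} we expand
the product by the binomial theorem, which finishes the proof of
(\ref{eq:main}).

The two theorems that Canfield and Wilf prove on the way to
(\ref{eq:main}) now become consequences. Section \ref{sec:us} recovers
their Theorem 1, on the generating function for fixed $s$. Section
\ref{sec:asym} recovers their Theorem 2, on the size of $P(n,s)$ when
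$s$ grows with $n$, in a range of $s$ twice as long. None of the proofs
depends on the works surveyed in section \ref{sec:surv}.

\section{Finding the coefficients $\psi_i(n,s)$}\label{sec:psi}
All that we need to know about permutations is Andr\'e's recurrence
\cite{an},
\begin{equation}\label{eq:andre}
P(n,s)=sP(n-1,s)+2P(n-1,s-1)+(n-s)P(n-1,s-2),
\end{equation}
which holds for $n\ge 3$ and every integer $s$, and starts from
$P(2,s)=2\delta_{s,1}$.

We recall the usual insertion argument. Call an entry a \textit{top} if
it exceeds each of its neighbors. Every run contains exactly one top, so
the number of runs is the number of tops, with interior tops counted
twice. Insert $n$ into one of the $n$ gaps of a permutation of $[n-1]$
with $k$ runs. Then $n$ becomes a top, and a top next to it ceases to be
one. The number of runs stays the same in $k$ gaps: those beside an
interior top, or on the outer side of an end that is a top. It rises by
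1 in two gaps, one for each end: the inner side if that end is a top,
and the outer side if not. In the other $n-k-2$ gaps it rises by 2. This
gives (\ref{eq:andre}).

For all integers $n$ and $s$, let $\Psi_{n,s}(y)$ be the right side of
(\ref{eq:prod}), and \textit{define} $\psi_i(n,s)=[y^i]\Psi_{n,s}(y)$,
the coefficient of $y^i$ in its power series. In particular $\psi_i=0$
for $i<0$. For $n\ge 0$ put
\begin{equation}\label{eq:F}
F(n,s)=\sum_{0\le i<s}\psi_i(n,s)(s-i)^n
      =[y^s]\Bigl(\Psi_{n,s}(y)\sum_{r\ge 1}r^ny^r\Bigr).
\end{equation}

\begin{theorem}\label{thm:exact}
For $n\ge 2$ and every integer $s$ we have $P(n,s)=F(n,s)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:exact}}
We show that $F$ has the same initial values and the same recurrence
as $P$. Since $\sum_{r\ge1}r^2y^r=y(1+y)/(1-y)^3$,
\[F(2,s)=2^{2-s}\,[y^{s-1}]\,(1-y^2)(1+y^2)^{s-2}.\]
This is 2 if $s=1$, and 0 if $s\le 0$ or $s$ is even. If $s=2k+1\ge 3$
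it is again 0, because $\binom{2k-1}{k}=\binom{2k-1}{k-1}$. Hence
$F(2,s)=P(2,s)$.

Next we claim that
\begin{equation}\label{eq:key}
s\Psi_{n,s}-y\Psi_{n,s}'
 =s\Psi_{n-1,s}+2y\Psi_{n-1,s-1}+(n-s)y^2\Psi_{n-1,s-2}.
\end{equation}
To see this, divide both sides by
\[\Psi_{n,s}=4\left(\frac{1-y}{1+y}\right)^{2}
 \left(\frac{1-y^2}{1+y^2}\right)^{n}\left(\frac{1+y^2}{2}\right)^{s}.\]
By logarithmic differentiation the left side becomes
\[\frac{4y}{1-y^2}+n\,\frac{4y^2}{1-y^4}+s\,\frac{1-y^2}{1+y^2},\]
while the right side becomes, term by term,
\[s\,\frac{1+y^2}{1-y^2}+\frac{4y}{1-y^2}+(n-s)\frac{4y^2}{1-y^4}.\]
These agree, since $(1+y^2)^2-4y^2=(1-y^2)^2$.

The coefficient of $y^i$ in (\ref{eq:key}) reads
\begin{equation}\label{eq:psirec}
\begin{split}
(s-i)\psi_i(n,s)={}&s\psi_i(n-1,s)+2\psi_{i-1}(n-1,s-1)\\
 &+(n-s)\psi_{i-2}(n-1,s-2).
\end{split}
\end{equation}
Multiply by $(s-i)^{n-1}$ and sum over $i<s$. As $s-i$ is unchanged when
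$s$ and $i$ are lowered together, the result is (\ref{eq:andre}) with
$F$ in place of $P$. The theorem follows by induction on $n$. $\Box$

\section{The formula for $P(n,s)$}\label{sec:pform}
By the binomial theorem, the coefficient of $y^{2k}$ in the even series
$(1-y^2)^{n-2}(1+y^2)^{s-n}$ is
\begin{equation}\label{eq:g}
g_k=\sum_{a+b=k}(-1)^a\binom{n-2}{a}\binom{s-n}{b}.
\end{equation}
This is a polynomial in $n$ with leading term
$\sum_{a+b=k}(-n)^k/(a!\,b!)=(-2n)^k/k!$. Multiplying by $(1-y)^4$, and
putting $g_{-1}=g_{-2}=0$, we get
\begin{equation}\label{eq:psi}
\psi_{2k}=\frac{g_k+6g_{k-1}+g_{k-2}}{2^{s-2}},\qquad
\psi_{2k+1}=-\frac{4(g_k+g_{k-1})}{2^{s-2}}.
\end{equation}
So $\psi_i$ is a polynomial in $n$ of degree exactly
$\lfloor i/2\rfloor$, and $g_0=1$ gives $\psi_0=2^{2-s}$ and
$\psi_1=-2^{4-s}$. Together with Theorem \ref{thm:exact}, this proves
(\ref{eq:main}). $\Box$

\medskip
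For instance, when $s=5$ the formula says that, for $n\ge2$,
\[8P(n,5)=5^n-4\cdot4^n+(13-2n)3^n+(8n-32)2^n+2n^2-26n+66.\]
At $n=6$ the right side is $976=8\cdot122$, in agreement with the table.

\section{The functions $u_s(x)$}\label{sec:us}
Let
\[u_s(x)=\sum_{n\ge2}P(n,s)x^n,\qquad
\Delta_s(x)=\prod_{i=0}^{s-1}\bigl(1-(s-i)x\bigr)^{\lfloor i/2\rfloor+1}.\]
The degree of $\Delta_s$ is $k(k+1)$ if $s=2k$, and $(k+1)^2$ if
$s=2k+1$. In both cases it equals $\lceil s(s+2)/4\rceil$.

\begin{theorem}\label{thm:u}
For $s\ge1$ we have $u_s(x)=\Phi_s(x)/\Delta_s(x)$, where $\Phi_s$ is a
polynomial of degree exactly $1+\lceil s(s+2)/4\rceil$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:u}}
If $p$ is a polynomial of degree $d$, then $\sum_{n\ge0}p(n)r^nx^n$ is a
linear combination of $(1-rx)^{-1},\dots,(1-rx)^{-d-1}$. Hence
$\sum_{n\ge0}F(n,s)x^n=N(x)/\Delta_s(x)$ for a polynomial $N$ of lower
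degree than $\Delta_s$. Removing the terms $n=0$ and $n=1$ gives
\[\Phi_s(x)=N(x)-\bigl(F(0,s)+F(1,s)x\bigr)\Delta_s(x),\]
so we need only check that $F(1,s)\ne0$. Since
$\sum_{r\ge1}ry^r=y/(1-y)^2$, equation (\ref{eq:F}) gives
\[F(1,s)=2^{2-s}\,[y^{s-1}]\,\frac{1-y}{1+y}\,(1+y^2)^{s-1}.\]
This is not zero, because replacing $y$ by $-y$ makes every coefficient
of the series positive. $\Box$

\section{The asymptotic behavior}\label{sec:asym}
For fixed $s$, each term of (\ref{eq:main}) plainly dominates the next
as $n\to\infty$. We now allow $s$ to grow. Part (a) below is Theorem 2
of \cite{cw} with its range doubled. Part (b) is the uniform validity of
the whole series, which is asserted in the journal version \cite{cw2}.

\begin{theorem}\label{thm:asym}
Fix $\epsilon>0$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $1\le s\le 2(1+\epsilon)^{-1}n/\log n$,
\[P(n,s)\sim\frac{s^n}{2^{s-2}}.\]
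\item[(b)] Fix $m\ge0$. Uniformly for
$m<s\le(1+\epsilon)^{-1}n/\log n$, the sum of the terms of
(\ref{eq:main}) with $i>m$ is $o\bigl(|\psi_m(n,s)|(s-m)^n\bigr)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:asym}}
We may assume that $n\ge2$ and $s\le n$. Since
$\bigl|\binom{c}{a}\bigr|\le|c|^a$ for every integer $c$, equation
(\ref{eq:g}) gives $|g_k|\le(k+1)n^k\le(2n)^k$. So, by (\ref{eq:psi}),
\begin{equation}\label{eq:bound}
2^{s-2}|\psi_i(n,s)|\le 8(2n)^{\lfloor i/2\rfloor}.
\end{equation}
Put $q=e^{-n/s}$. For $1\le r\le s$ we have $(r-1)^n\le q\,r^n$, and
therefore
\[\left|\frac{2^{s-2}P(n,s)}{s^n}-1\right|
 \le 8\sum_{i\ge1}\bigl(q\sqrt{2n}\,\bigr)^i.\]
In the range of (a), $q\sqrt{2n}\le\sqrt2\,n^{-\epsilon/2}\to0$, which
proves (a).

In the same way, the sum in (b) has absolute value at most
\[2^{2-s}\cdot8(2n)^{\lfloor m/2\rfloor}(s-m)^n\sum_{j\ge1}(2nq)^j,\]
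and now $2nq\le2n^{-\epsilon}\to0$. On the other hand $s=o(n)$, so
(\ref{eq:g}) gives $g_k\sim(-2n)^k/k!$ for each fixed $k$. By
(\ref{eq:psi}), $|\psi_m|$ then has the exact order
$2^{2-s}n^{\lfloor m/2\rfloor}$, and (b) follows. $\Box$

\section{Survey of the literature}\label{sec:surv}
The subject begins with Andr\'e's paper \cite{an}. Formula
(\ref{eq:main}), Theorem \ref{thm:u} and, apart from the longer range in
(a), Theorem \ref{thm:asym} are due to Canfield and Wilf \cite{cw,cw2}.
The relation (\ref{eq:psirec}) also appears in \cite{cw}. There it is
derived after the shape of (\ref{eq:main}) has been established, and is
used to compute the first few $\psi_i$ by undetermined coefficients. We
have run that step backwards. Once a solution of (\ref{eq:psirec}) with
the right initial values is in hand, neither the shape of the formula
nor its leading coefficient needs a separate proof.

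Two earlier results lie close to Theorem \ref{thm:exact}. The first is
the identity of David and Barton \cite[pp.~157--162]{db}. In the form
given by Knuth \cite{kn} it says that, for $n\ge2$,
\[\sum_sP(n,s)t^s=\left(\frac{1+t}{2}\right)^{n-1}(1+w)^{n+1}
 A_n\!\left(\frac{1-w}{1+w}\right),\qquad w=\sqrt{\frac{1-t}{1+t}},\]
where $A_n(y)=(1-y)^{n+1}\sum_{r\ge1}r^ny^r$ is the Eulerian polynomial.
It was obtained by solving a differential equation; Pan, Wang and Zeng
\cite{pwz} have a combinatorial proof by a group action on trees. We
came upon the product (\ref{eq:prod}) by writing the coefficient of
$t^s$ in this identity as a residue and substituting $t=2y/(1+y^2)$. The
proof in section \ref{sec:psi} dispenses with both the identity and the
change of variable.

The second is Stanley's formula \cite{st} for the number of permutations
of $[n]$ whose longest alternating subsequence has length at most $k$,
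\[b_k(n)=\frac1{2^{k-1}}
 \sum_{\substack{r+2m\le k\\ r\equiv k\ (\mathrm{mod}\ 2)}}
 (-2)^m\binom{k-m}{(k+r)/2}\binom nm r^n.\]
By an observation of B\'ona recorded in the same paper,
$P(n,k-1)+P(n,k)=2(b_k(n)-b_{k-1}(n))$ for $n\ge2$, so one more
summation gives a formula of the type (\ref{eq:main}). Stanley passes
from a quadratic recurrence to a pair of nonlinear differential
equations and solves them. The coefficients of the solution are then
identified by an argument of Gessel that uses the Catalan generating
function.

Thus explicit values of the $\psi_i$ can be had from earlier work, and
we claim no priority for them. Our contribution is the observation that,
in the form (\ref{eq:prod}), they can be verified directly from
Andr\'e's recurrence, and that they then give the other results of
\cite{cw} in a few lines each.

Exact formulas of other kinds are also known. Carlitz \cite{ca} gave one
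in terms of central factorial numbers. An error in it was noticed in
\cite{cw} and repaired by Fang, Feng and Ma \cite{ffm}. Ma \cite{ma}
obtained another from the derivative polynomials of the tangent.

\end{document}
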